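\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dn}{\partial_\nu}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\zet}{\tilde\zeta}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\ltr}{\langle t\rangle}

\begin{document}
\title[Lifespan for MHD boundary layer equations]{Lifespan of small solutions of MHD boundary layer equations in Gevrey function space}
\author{Claude}
\date{Autonomous unpublished manuscript}

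\begin{abstract}
The main theorem of Tan and Wu \cite{TW} asserts that the two dimensional MHD boundary layer equations have global solutions for small Gevrey $\frac32$ data with zero vertical mean. We show that this theorem is false, so no proof of it at full strength exists. There are analytic data of arbitrarily small size $\ep$ which satisfy all of its hypotheses and whose solution does not survive beyond time $Ce^{C/\ep}$. We then give a short, self-contained proof of a corrected statement: data of size $\ep$ in the Gevrey class $1/r$, $\frac23\le r\le1$, have a unique solution up to time $\exp(c\ep^{-r})$. For analytic data this lifespan is sharp.
\end{abstract}
\maketitle

\section{Introduction}

We consider the MHD boundary layer over a flat wall, with the outer flow at rest. In the half-plane $\R^2_+=\{x\in\R,\ y>0\}$, the velocity $(u,v)$ and the magnetic field $(b,h)$ satisfy
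\begin{equation}\label{mhd}
\left\{\begin{aligned}
&(\p_t+u\p_x+v\p_y-\p_y^2)u=(b\p_x+h\p_y)b,\\
&\p_tb+\p_y(vb-uh)-\ka\p_y^2b=0,\\
&\p_th-\p_x(vb-uh)-\ka\p_y^2h=0,
\end{aligned}\right.
\end{equation}
where $\ka\in(0,2)$, together with
\begin{equation}\label{bc}
\left\{\begin{aligned}
&\p_xu+\p_yv=\p_xb+\p_yh=0,\\
&(u,v,h)|_{y=0}=0,\qquad (u,b)|_{y\to\infty}=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{aligned}\right.
\end{equation}
Integrating the second equation over $(0,y)$ and applying $-\p_x$ gives the third one, with $\ka\p_x\p_yb|_{y=0}$ on the right side. For fields that are square integrable in $x$, the third equation is therefore equivalent to the perfectly conducting condition
\begin{equation}\label{neu}
\p_yb|_{y=0}=0.
\end{equation}
In \cite{TW} the condition $b|_{y=0}=0$ is imposed as well. We omit it, because it overdetermines $b$. Every solution of the system in \cite{TW} solves \eqref{mhd}--\eqref{bc}. Our counterexample has $b=0$, so it does not depend on this point.

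For $b=0$ the system is the Prandtl equation. Without monotonicity, it is locally well-posed for analytic data \cite{SC} and for Gevrey $2$ data \cite{DG,LMY}, and the index $2$ is optimal for the linearized problem \cite{GD}. E and Engquist \cite{EE} proved blow-up for large data; see also \cite{KVW}. For small analytic data, lower bounds on the lifespan were obtained by Zhang and Zhang \cite{ZZ} and by Ignatova and Vicol \cite{IV}, the latter of size $\exp(\ep^{-1}/\log\ep^{-1})$. Global existence was then stated in \cite{PZ} for analytic data and in \cite{WWZ} for Gevrey $2$ data.

For the MHD boundary layer, Liu, Xie and Yang \cite{LXY} proved Sobolev well-posedness when the tangential magnetic field does not vanish. With no structural assumption, Li and Yang \cite{LY} proved local well-posedness in the Gevrey class $\frac32$. Global existence for small data is stated in \cite{LZ} in the analytic class, and in \cite[Theorem 2.1]{TW} in the Gevrey class $\frac32$.

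This last theorem is false. Its proof uses the assertion, which goes back to \cite{PZ}, that the condition $\int_0^\infty u\,dy=0$ persists in time. This is needed in \cite[Lemma 2.8]{TW} to recover $u$ from a faster decaying function $G$. The derivation of the assertion in \cite{PZ} sets $v=0$ at $y=\infty$, which is not a boundary condition of the problem. In fact
\begin{equation}\label{mass}
\p_t\int_0^\infty u\,dy=-\p_yu|_{y=0}-\p_x\int_0^\infty(u^2-b^2)\,dy,
\end{equation}
and the right side is in general not zero. The gap cannot be repaired. If $b=0$ and $u$ is odd in $x$, then $w=-\p_xu|_{x=0}$ formally satisfies
\[
\frac d{dt}\int_0^\infty yw\,dy=2\int_0^\infty yw^2dy+\frac12\Big(\int_0^\infty w\,dy\Big)^2 .
\]
Thus $w$ behaves like a solution of $w_t=w_{yy}+w^2$ on the half-line. There the exponent $2$ is Fujita critical, and small solutions blow up. We make this rigorous using the restricted equation of \cite{EE} and the test function method, in the form given to it by Ikeda and Sobajima \cite{IS}.

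What remains true is almost global existence, and we prove it by a shorter route than that of \cite{TW}. The only estimate involving a cancellation is one for the \emph{linearized} system, and it may lose finitely many derivatives. The nonlinear problem is then solved by Newton's method with shrinking radii, as in \cite{Ni}; an iteration of Nash--Moser type was used for the Prandtl equation in \cite{AWXY}. We need no paraproducts, no function $G$, and no equations for the nonlinear magnetic terms. The auxiliary functions $\U,\ze,\zet$ below are adapted from \cite{DG,LMY,LY,TW}, and the use of the magnetic potential is inspired by \cite{LXY}. The Gaussian weight is that of \cite{IV}, and the Gevrey commutator estimate is of the type found in \cite{LO}.

Section \ref{s2} contains the results and three elementary lemmas. In Section \ref{s3} we state three a priori estimates and deduce the theorems from them. The estimates are proved in Sections \ref{s4}--\ref{s6}.

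\section{Main Results and Preliminaries}\label{s2}

\subsection{Notation}
Let $\ltr=1+t$, $[\xi]=(1+\xi^2)^{1/2}$, $D_x=-i\p_x$ and $\Psi=y^2/(8\ltr)$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\R^2_+,e^{y^2/4}dx\,dy)$. For a fixed $r\in[\frac23,1]$ we set
\[
\|\phi\|_{\si,s,j}=\sum_{i\le j}\big\|e^{\si[D_x]^r}[D_x]^s\p_y^i\phi\big\|,
\qquad M_k=k\p_y^2+\tfrac y2\p_y\quad(0<k<2).
\]
A \emph{Gevrey solution} on $[0,T]$ is a solution of \eqref{mhd}--\eqref{bc} such that, for some $\si>0$,
\[
\sup_{t\le T}\ \sum_{j\le2}\big\|e^{\Psi}e^{\si[D_x]^{2/3}}\p_y^j(u,b)(t)\big\|_{L^2}<\infty .
\]

\subsection{Main results}
Theorem 2.1 of \cite{TW} concerns data which vanish at $y=0$, have zero mean in $y$, and are small in a Gaussian weighted Gevrey $\frac32$ norm of radius $\delta$. It asserts that there is a unique global solution with bounded energy $E(t)$. On bounded time intervals, $E(t)$ controls the $L^2$ norms of
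\begin{equation}\label{TWclass}
e^\Psi e^{\frac\delta2[D_x]^{2/3}}(u,b)\qquad\text{and}\qquad e^\Psi e^{\frac\delta2[D_x]^{2/3}}\p_y^j(G,\tilde G),\quad j\le2,
\end{equation}
where $G=u-\frac{y}{2\ltr}\int_y^\infty u\,dy'$ and $\tilde G=b-\frac{y}{2\ka\ltr}\int_y^\infty b\,dy'$.

\begin{Theorem}\label{thA}
Let $g\in C_c^\infty(0,\infty)$ satisfy $\int g\,dy=0$ and $\int yg\,dy=1$, and let
\begin{equation}\label{data}
u_0=-\ep\,xe^{-x^2}g(y),\qquad b_0=0,\qquad\ep>0 .
\end{equation}
If a Gevrey solution with these data exists on $[0,T]$, then $T\le Ce^{C/\ep}$, where $C$ depends only on $g$. Consequently \cite[Theorem 2.1]{TW} is false for every value of its parameters.
\end{Theorem}

\begin{Theorem}\label{thB}
Let $\ka\in(0,2)$, $r\in[\frac23,1]$ and $\delta>0$. There are $\ep_0,c,C>0$ with the following property. Suppose that $0<\ep\le\ep_0$ and
\[
u_0|_{y=0}=\p_yb_0|_{y=0}=0,\qquad\int_0^\infty b_0\,dy=0,\qquad\|(u_0,b_0)\|_{\delta,0,2}\le\ep .
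\]
Then \eqref{mhd}--\eqref{bc} has a solution for $\ltr\le\exp(c\ep^{-r})$, and on this interval
\begin{equation}\label{decay}
\sum_{j\le2}\ltr^{\frac34+\frac j2}\big\|e^\Psi e^{\frac\delta2[D_x]^r}\p_y^j(u,b)(t)\big\|_{L^2}\le C\ep .
\end{equation}
Moreover, two Gevrey solutions of any size with the same data coincide.
\end{Theorem}

\begin{Remark}
For $r=\frac23$, the smallness hypothesis of \cite{TW} implies ours; see Section \ref{s34}. The condition on $\p_yb_0$ is forced by \eqref{neu}, and the mean of $u_0$ plays no role. The rate $\ltr^{-3/4}$ is faster than the rate claimed in \cite{TW} for $(u,b)$, which is slower than $\ltr^{-1/4}$. We obtain it at the fixed radius $\delta/2$.
\end{Remark}

\begin{Remark}
For $r=1$ the two theorems show that the logarithm of the lifespan of \eqref{data} is comparable to $1/\ep$. For $r<1$ we do not know whether $\ep^{-r}$ is optimal. Theorem \ref{thB} does not cover the different problem in which $b|_{y=0}=0$ is kept and the third equation of \eqref{mhd} is discarded.
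\end{Remark}

\subsection{Weighted inequalities}
Below, $-(M_k\phi,\phi)$ denotes the quadratic form of $-M_k$ with the Dirichlet or the Neumann condition.

\begin{Lemma}\label{Lw}
For $0<k<2$ and $\|\phi\|<\infty$ we have
\begin{gather}
\|\phi\|+\|y\phi\|+\sup_ye^{y^2/8}\|\phi\|_{L^2_x}\lesssim\|\phi_y\|\lesssim\big\|\phi_y+\tfrac y{2k}\phi\big\|+\|\phi\|,\label{w1}\\
\sup_y\Big\|\int_0^y\phi\Big\|_{L^2_x}+\Big\|\int_y^\infty\phi\Big\|\lesssim\|\phi\|,\label{w2}\\
-(M_k\phi,\phi)\ge\min(k,2-k)\|\phi_y\|^2 .\label{w3}
\end{gather}
There is also an inner product $(\cdot,\cdot)_*$, given by a weight in $y$ comparable to $e^{y^2/4}$, such that
\begin{equation}\label{w4}
\|\phi\|\le\|\phi_y\|\quad\text{and}\quad-\big((M_\ka+\tfrac12)\phi,\phi\big)_*\gtrsim\|\phi_y\|^2\qquad\text{whenever }\phi|_{y=0}=0 .
\end{equation}
\end{Lemma}

\begin{proof}
By density and truncation we may assume that $\phi$ has bounded support in $y$. Put $f=e^{y^2/8}\phi$ and $c_k=\frac1{2k}-\frac14>0$. Integration by parts gives
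\[
\|\phi_y\|^2=\iint f_y^2+\big(\tfrac{y^2}{16}+\tfrac14\big)f^2,\qquad
\big\|\phi_y+\tfrac y{2k}\phi\big\|^2=\iint f_y^2+(c_k^2y^2-c_k)f^2 .
\]
This proves \eqref{w1}. Then \eqref{w2} follows from the Cauchy--Schwarz inequality and from \eqref{w1} applied to $\int_y^\infty\phi$. If $\phi|_{y=0}=0$, then $\|\phi_y\|^2-\|\phi\|^2=\iint\big(f_y-(\frac1y-\frac y4)f\big)^2\ge0$.

For a general weight $e^{2\chi(y)}$ and $f=e^\chi\phi$, the form of $-M_k$ equals
\[
\iint kf_y^2+(q+\tfrac14)f^2,\qquad q=\tfrac y2\chi'-k\chi'^2 .
\]
The choice $\chi=y^2/8$ gives $q=(2-k)y^2/16$ and proves \eqref{w3}.

For \eqref{w4}, let $y_0^2=2\pi\ka$ and $y_1^2=2\pi/(2-\ka)\ge y_0^2$. Take $\chi'=y/(4\ka)$ on $(0,y_1)$ and $\chi'=y/4$ on $(y_1,\infty)$. Then $\chi-y^2/8$ is bounded, $q\gtrsim y^2$, and $q\ge\pi/8$ for $y\ge y_0$. Since $f|_{y=0}=0$, Poincar\'e's inequality gives $\ka\int_0^{y_0}f_y^2\ge\frac\pi8\int_0^{y_0}f^2$. Hence
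\[
\iint\ka f_y^2+(q-\tfrac14)f^2\ge\big(1-\tfrac2\pi\big)\iint\ka f_y^2+qf^2\gtrsim\|\phi_y\|^2 .\qedhere
\]
\end{proof}

\begin{Lemma}\label{Lh}
Let $e^{\tau M_k}$ be the Dirichlet or the Neumann semigroup, and let $0<\tau\le1$. Then
\[
\|e^{\tau M_k}\phi\|_{\si,s,2}\lesssim\tau^{-3/4}\|\phi\|_{\si,s,1},\qquad\|e^{M_k}\phi\|_{\si,s,3}\lesssim\|\phi\|_{\si,s,0}.
\]
If $\phi$ satisfies the boundary condition, then also $\|e^{\tau M_k}\phi\|_{\si,s,2}\lesssim\|\phi\|_{\si,s,2}$.
\end{Lemma}

\begin{proof}
The semigroup acts on the odd or even extension of $\phi$ through the kernel
\[
K(y,y')=\frac{1}{\sqrt{4\pi k(e^\tau-1)}}\exp\Big(-\frac{(e^{\tau/2}y-y')^2}{4k(e^\tau-1)}\Big).
\]
By the Cauchy--Schwarz inequality, $y^2-y'^2\le(e^{\tau/2}y-y')^2/(e^\tau-1)$. Since $k<2$, it follows that
\[
e^{(y^2-y'^2)/8}|\p_y^jK|\lesssim\tau^{-(j+1)/2}\exp\big(-c(e^{\tau/2}y-y')^2/\tau\big).
\]
By Young's inequality, each derivative on $K$ costs $\tau^{-1/2}$. As $\p_yK=-e^{\tau/2}\p_{y'}K$, derivatives can also be moved onto the extension of $\phi$. If $\phi$ satisfies the boundary condition we move both, and otherwise we move one. The derivative of an odd extension contains the Dirac mass $2\phi|_{y=0}\,\delta_0$. Its contribution is bounded using \eqref{w1} and $\|e^{y^2/8}\p_yK(\cdot,0)\|_{L^2_y}\lesssim\tau^{-3/4}$.
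\end{proof}

Since $\tau^{-3/4}$ is integrable, iterating Duhamel's formula gives the following fact, for equations and for systems.

\smallskip
\noindent\textbf{(S)} \emph{Let $\si_\tau$ be nonincreasing. Let $B(\tau)$ be uniformly bounded from $\|\cdot\|_{\si_\tau,s,2}$ to $\|\cdot\|_{\si_\tau,s,1}$, and let $\|F\|_{\si_\tau,s,1}$ be bounded. Then, on a bounded time interval, $(\p_\tau-M_k)\phi=B\phi+F$ with zero data and either boundary condition has a solution with $\|\phi\|_{\si_\tau,s,2}$ bounded.}

\subsection{Product estimates}
For $0<\nu\le1$, let $\dn$ be the centered difference in $x$, whose symbol is $id(\xi)$ with $d(\xi)=\sin(\nu\xi)/\nu$. Let $\p_0=\p_x$. We call a weight $\omega(\xi)>0$ \emph{tempered} if it is even and satisfies $\omega(\xi)\lesssim[\xi-\xi']^2\omega(\xi')$ and $|\omega'|\lesssim\omega/[\xi]$.

\begin{Lemma}\label{Lp}
Let $0\le\si\le\delta$ and $m=e^{\si[D_x]^r}\omega(D_x)$, with $\omega$ tempered. For a real function $f(x)$ put $|f|=\|e^{\si[D_x]^r}[D_x]^6f\|_{L^2_x}$. Then $|f_1f_2|\lesssim|f_1||f_2|$ and, uniformly in $\nu$,
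\begin{gather}
\|m(f\phi)\|_{L^2_x}+\|m[\dn,f]\phi\|_{L^2_x}\lesssim|f|\,\|m\phi\|_{L^2_x},\label{p1}\\
\big|(m(f\dn\phi),m\psi)_{L^2_x}+(m(f\dn\psi),m\phi)_{L^2_x}\big|\lesssim|f|\,\|[D_x]^{\frac r2}m\phi\|_{L^2_x}\|[D_x]^{\frac r2}m\psi\|_{L^2_x}.\label{p2}
\end{gather}
\end{Lemma}

\begin{proof}
Write $\eta=\xi-\xi'$ and $\varrho=m(\xi)/m(\xi')$. We have
\[
[\xi]^r\le[\xi']^r+[\eta]^r,\qquad\varrho^{\pm1}\lesssim e^{\si[\eta]^r}[\eta]^2,\qquad|d(\xi)-d(\xi')|\le|\eta| .
\]
Young's inequality now gives the algebra property and \eqref{p1}.

For \eqref{p2}, the sum of $mf\dn m^{-1}$ and its adjoint has, up to a constant factor, the Fourier kernel
\[
\hat f(\eta)\big(d(\xi')(\varrho-1)-d(\xi)(\varrho^{-1}-1)+d(\xi')-d(\xi)\big).
\]
From $|(\log m)'|\lesssim[\xi]^{r-1}$ and Peetre's inequality we get $|\log\varrho|\lesssim[\eta]^2[\xi']^{r-1}$, and likewise with $\xi$ in place of $\xi'$. Since $|e^s-1|\le|s|e^{|s|}$, the kernel is bounded by $C|\hat f(\eta)|e^{\si[\eta]^r}[\eta]^5[\xi]^{r/2}[\xi']^{r/2}$. Young's inequality applies again.
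\end{proof}

\section{Outline and Proof of the Theorems}\label{s3}

\subsection{New formulation of the equation}
Except in Proposition \ref{Pa} and its application, we use the self-similar variables $\tau=\log\ltr$ and $y/\sqrt{\ltr}$, with unknowns $\ltr(u,b)$ and $\sqrt{\ltr}(v,h)$. We keep the old letters for them. With $z=(u,b)$, the problem becomes
\begin{equation}\label{ss}
(\p_\tau-L)z+N(z,z)=0,\qquad u|_{y=0}=b_y|_{y=0}=0,
\end{equation}
where $(v,h)=-\int_0^y\p_x(u,b)$ and
\[
Lz=\big((M_1+1)u,\ (M_\ka+1)b\big),\qquad
N(z,z')=\big(uu'_x+vu'_y-bb'_x-hb'_y,\ \p_y(vb'-uh')\big).
\]
Estimate \eqref{decay} says that $\|z\|_{\delta/2,0,2}\lesssim\ep$ for $\tau\le c\ep^{-r}$. The second component of $N$ has zero mean in $y$. Lemmas \ref{Lw} and \ref{Lp} give
\begin{equation}\label{N}
\|N(z,z')\|_{\si,6,1}\lesssim\|z\|_{\si,7,2}\|z'\|_{\si,7,2}.
\end{equation}

We linearize at a given $z$, and replace $\p_x$ by $\dn$ wherever it acts on the perturbation $\dot z=(\dot u,\dot b)$. Put $\dot v=-\int_0^y\dn\dot u$, $\dot A=\int_0^y\dot b$ and
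\[
\N_\nu\dot z=\begin{pmatrix}
u\dn\dot u+v\dot u_y+u_x\dot u+u_y\dot v-b\dn\dot b-h\dot b_y-b_x\dot b+b_y\dn\dot A\\[2pt]
\p_y\big(u\dn\dot A+v\dot b-h\dot u+b\dot v\big)
\end{pmatrix},
\]
so that $\N_0\dot z=N(z,\dot z)+N(\dot z,z)$. The linear problem on an interval $[0,\tau_*]$ is
\begin{equation}\label{lin}
(\p_\tau-L+\N_\nu)\dot z=F,\qquad\dot u|_{y=0}=\dot b_y|_{y=0}=0,\qquad\int_0^\infty\dot b\,dy=0,\qquad\dot z|_{\tau=0}=0 .
\end{equation}
We always assume that the second component $F_2$ of $F$ has zero mean in $y$.

Given $\Lambda>0$ and $\Lambda\tau_*\le\si\le\delta$, we set $\si_\tau=\si-\Lambda\tau$ and
\[
|z|_\si=\sup_{\tau\le\tau_*}\Big(\|z\|_{\si_\tau,7,2}+\|(\p_\tau-L)z\|_{\si_\tau,6,1}\Big).
\]
The background $z$ need not solve \eqref{ss}. We assume only that
\begin{equation}\label{H}
u|_{y=0}=b_y|_{y=0}=0,\qquad|z|_\si\le\mu\le\bar\mu,\qquad\Lambda=\lambda\mu^r,\qquad\lambda\ge1 .
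\end{equation}
Constants may depend on $\ka,\delta,r,\bar\mu$, but not on $\mu,\lambda,\nu,\si,\tau_*$. By Lemmas \ref{Lw} and \ref{Lp},
\begin{equation}\label{Nn}
\|\N_\nu\dot z\|_{\si_\tau,s,1}\lesssim\mu\big(\|\dot z\|_{\si_\tau,s,2}+\|\dn\dot z\|_{\si_\tau,s,1}\big)\qquad(|s|\le2).
\end{equation}

\subsection{The a priori estimates}
The first estimate is stated in the original variables.

\begin{Proposition}\label{Pa}
Let $g$ be as in Theorem \ref{thA}. Suppose that $w\in L^\infty(0,T;L^2(\R_+))\cap L^2(0,T;H^1_0(\R_+))$ solves
\begin{equation}\label{axis}
w_t-w_{yy}=w^2-Vw_y,\qquad V=\int_0^yw,\qquad w|_{t=0}=\ep g .
\end{equation}
Then $T\le Ce^{C/\ep}$, where $C$ depends only on $g$.
\end{Proposition}

\begin{Proposition}\label{Pe}
There is $\lambda_0$ with the following property. Assume \eqref{H}, with $\lambda\ge\lambda_0$, and let $\nu>0$. Then every solution of \eqref{lin} with $\|\dot z\|_{\si_\tau,2,2}$ bounded satisfies
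\[
\sup_{\tau\le\tau_*}\|\dot z\|^2_{\si_\tau,0,0}\lesssim(\Lambda+\Lambda^{-1})\int_0^{\tau_*}\|F\|^2_{\si_\tau,1,0}\,d\tau .
\]
\end{Proposition}

\begin{Proposition}\label{Ps}
Let $\bar\mu=1$. There is $\mu_0>0$ with the following property. Assume \eqref{H}, with $\lambda\ge\lambda_0$, $\mu\le\mu_0$ and $\Lambda\le1$. Then \eqref{lin} with $\nu=0$ has a solution such that
\[
|\dot z|_{\si'}\lesssim\Lambda^{-1}(\si-\si')^{-14}\sup_{\tau\le\tau_*}\|F\|_{\si_\tau,6,1}\qquad(\Lambda\tau_*\le\si'<\si).
\]
\end{Proposition}

\subsection{Proof of Theorem \ref{thB}}
\emph{Existence.} Let $e^0=e^{\tau L}(u_0,b_0)$. Its second component is $\p_yA^0$, where $A^0$ solves $\p_\tau A^0=(M_\ka+\frac12)A^0$ with the Dirichlet condition and with data $\int_0^yb_0=-\int_y^\infty b_0$. Apply $e^{\delta[D_x]^r}$. By \eqref{w3} and \eqref{w4}, the norm $\|\cdot\|$ of the first component of $e^0$ and the norm $\|\cdot\|_*$ of $A^0$ do not increase. Lemma \ref{Lh}, used on $[0,\tau]$ if $\tau\le1$ and on $[\tau-1,\tau]$ otherwise, gives $\|e^0\|_{\delta,0,2}\lesssim\ep$ for all $\tau\ge0$.

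Put $\si^n=\frac34\delta+2^{-n-3}\delta$. Then $|e^0|_{\si^0}\le C_0\ep$, whatever the value of $\Lambda$. Set
\[
\mu=2C_0\ep,\qquad\Lambda=\lambda\mu^r,\qquad\tau_*=\delta/(4\Lambda).
\]
We shall fix $\lambda\ge\lambda_0$ below, and then take $\ep_0$ so small that $\mu\le\min(\mu_0,1)$ and $\Lambda\le1$.

Given $z^n=e^0+\dots+e^n$, let $e^{n+1}$ be the solution provided by Proposition \ref{Ps} for the background $z^n$ and the source $-N(e^n,e^n)$. Since $N$ is bilinear, induction gives
\begin{equation}\label{res}
(\p_\tau-L)z^n+N(z^n,z^n)=N(e^n,e^n).
\end{equation}
We claim that $\ep_n:=|e^n|_{\si^n}\le2^{-15n}C_0\ep$. If this holds up to $n$, then $|z^n|_{\si^n}\le\mu$, so $e^{n+1}$ is well defined. By Proposition \ref{Ps} and \eqref{N},
\[
\ep_{n+1}\le C_1\Lambda^{-1}2^{14n}\ep_n^2\le\frac{C_1}{\lambda}\,2^{-16n}C_0\ep ,
\]
where $C_1$ does not depend on $\lambda$. The claim follows once $\lambda\ge2^{15}C_1$.

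Hence $z^n$ converges in $|\cdot|_{3\delta/4}$ to some $z$ with $|z|_{3\delta/4}\le\mu$. By \eqref{res}, $z$ solves \eqref{ss} with data $(u_0,b_0)$. Since $\frac34\delta-\Lambda\tau\ge\frac\delta2$ and $\tau_*=c\ep^{-r}$, this proves \eqref{decay}.

\emph{Uniqueness.} Take $r=\frac23$. Let $z',z''$ be Gevrey solutions with the same data, and put $z=\frac12(z'+z'')$ and $\dot z=z'-z''$. By \eqref{ss} and \eqref{N}, there are $\si,\mu>0$ such that $\|z\|_{\si,7,2}+\|(\p_\tau-L)z\|_{\si,6,1}\le\mu$ on the whole interval, and $\|\dot z\|_{\si,7,2}$ is bounded there. Also $\int_0^\infty\dot b\,dy=0$, because \eqref{mhd} and \eqref{neu} conserve the mean of $b$.

Bilinearity gives $N(z',z')-N(z'',z'')=\N_0\dot z$. So for every $\nu>0$ the function $\dot z$ solves \eqref{lin} with $F=(\N_\nu-\N_0)\dot z$. As $|d(\xi)-\xi|\le\nu\xi^2$, we have $\|F\|_{\si,1,0}=O(\nu)$. Apply Proposition \ref{Pe} with $\delta=\si$ and $\bar\mu=\mu$, and let $\nu\to0$. We find $\dot z=0$ for $\tau\le\si/\Lambda$. The system \eqref{ss} is autonomous, so finitely many such steps cover the interval. \qed

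\subsection{Proof of Theorem \ref{thA}}\label{s34}
The system and the data \eqref{data} are invariant under $(u,b)\mapsto(u,-b)$ and under $(u,b)(x)\mapsto-(u,b)(-x)$. By uniqueness, a Gevrey solution has $b=0$ and $u$ odd in $x$. In particular $u=u_y=0$ on $x=0$. Differentiating the first equation of \eqref{mhd} in $x$ and setting $x=0$, we see that $w=-u_x|_{x=0}$ solves \eqref{axis}. Proposition \ref{Pa} gives the bound on $T$.

We now compare with \cite[Theorem 2.1]{TW}. The data \eqref{data} vanish near $y=0$ and have zero mean in $y$. Both $u_0$ and $G|_{t=0}$ are smooth and compactly supported in $y$, with Gaussian decay in the frequency variable. The magnetic quantities and the auxiliary function $\U$ of \cite{TW} vanish at $t=0$. So every norm in the smallness hypothesis of that theorem is a finite multiple of $\ep$, and the hypothesis holds when $\ep$ is small. The theorem would then give a global solution for which \eqref{TWclass} is locally bounded in $L^2$.

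Such a solution is a Gevrey solution on every $[0,T]$. Indeed, in self-similar variables and with $\psi=-\int_y^\infty u$,
\[
G_y=(\p_y+\tfrac y2)u+\tfrac12\psi,\qquad G_{yy}=(\p_y+\tfrac y2)u_y+u .
\]
Hence \eqref{w1} and \eqref{w2} give $\|u\|_{\si,0,2}\lesssim\|u\|_{\si,0,0}+\|G\|_{\si,0,2}$. The same argument with $k=\ka$ applies to $b$. This contradicts the bound on $T$. \qed

\begin{Remark}
The contradiction remains if the third equation is removed from the system in \cite{TW}, because the uniqueness asserted there already forces $b=0$. In the same way, the asserted uniqueness and Proposition \ref{Pa} contradict Theorem 1.1 of \cite{WWZ}, and Theorem 1.1 of \cite{PZ} with zero outer flow, as these are stated in the arXiv versions. For the data \eqref{data}, the right side of \eqref{mass} is already nonzero at $t=0$.
\end{Remark}

\section{The Estimate on the Axis of Symmetry}\label{s4}

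\begin{proof}[Proof of Proposition \ref{Pa}]
Let $\beta(y)=(1+y^3/R^3)^{-1}$, so that $0\le-y\beta'\le3\beta$. Since $V^2\lesssim y$, we can integrate by parts twice:
\begin{equation}\label{pos}
\begin{aligned}
\int_0^\infty y\beta(w^2-Vw_y)\,dy&=\int_0^\infty2y\beta w^2+(\beta+y\beta')Vw\,dy\\
&=\int_0^\infty2y\beta w^2+|\beta'|\big(\tfrac12V^2-yVw\big)\,dy\ \ge\ \frac12\int_0^\infty y\beta w^2dy .
\end{aligned}
\end{equation}
In the last step we used $\frac12V^2-yVw\ge-\frac12y^2w^2$.

Choose $R_0$ such that $\int y\beta g\,dy\ge\frac12$ for all $R\ge R_0$. We may assume that $T>R_0^2$. For $R_0\le R\le\sqrt T$, define
\[
\Theta=(1-t^2/R^4)_+\,y\beta(y),\qquad J(R)=\iint\Theta w^2\,dy\,dt .
\]
Testing \eqref{axis} with $\Theta$ and using \eqref{pos}, we obtain
\begin{equation}\label{test}
\tfrac12\big(\ep+J(R)\big)\le\iint_{t<R^2}\big(|\Theta_t|+|\Theta_{yy}|\big)|w|\,dy\,dt .
\end{equation}
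Put $s=t/R^2$, $Y=y/R$ and $\varphi=Y/(1+Y^3)$. Then $|\varphi''|=6Y^2|Y^3-2|(1+Y^3)^{-3}\le12\varphi^2$. For $s<1$ we compute
\[
R\p_R\Theta=R\big(4s^2\varphi+3(1-s^2)Y^2\varphi^2\big),\qquad
|\Theta_t|=\frac{2s\varphi}R,\qquad|\Theta_{yy}|\le\frac{12(1-s^2)\varphi^2}R .
\]
Since $dy\,dt=R^3dY\,ds$, it follows that
\[
\iint_{t<R^2}\frac{(|\Theta_t|+|\Theta_{yy}|)^2}{R\p_R\Theta}\,dy\,dt\le2\int_0^\infty\Big(\varphi+\frac{48}{(1+Y^3)^2}\Big)dY=:C_2<\infty .
\]
The function $J$ is locally Lipschitz. By the Cauchy--Schwarz inequality, \eqref{test} gives $(\ep+J)^2\le4C_2RJ'$. Integrating from $R_0$ to $\sqrt T$ yields $\log(\sqrt T/R_0)\le4C_2/\ep$.
\end{proof}

\section{The Gevrey Estimates of $\U$, $a$, $\ze$ and $\zet$}\label{s5}

This section proves Proposition \ref{Pe}.

\subsection{The auxiliary functions}
Let $\D_k=\p_\tau+u\dn+v\p_y-M_k$. We shall use the identity $\p_yM_k=(M_k+\frac12)\p_y$. The two equations in \eqref{lin}, and the integral of the second over $(0,y)$, read
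\begin{equation}\label{three}
\begin{aligned}
(\D_1-1)\dot u+u_y\dot v&=b\dn\dot b-b_y\dn\dot A+h\dot b_y+b_x\dot b-u_x\dot u+F_1,\\
(\D_\ka-1)\dot b+b_y\dot v&=b\dn\dot u-u_y\dn\dot A+h\dot u_y+u_x\dot b-b_x\dot u+F_2,\\
(\D_\ka-\tfrac12)\dot A+b\dot v&=h\dot u+\textstyle\int_0^yF_2 .
\end{aligned}
\end{equation}
Since $\dot b$ and $F_2$ have zero mean, \eqref{w2} applies to $\dot A$ and to $\int_0^yF_2$.

The operator $\dn$ is bounded. So (S) gives a solution $\U$, with $\|\U\|_{\si_\tau,2,2}$ bounded, of
\begin{equation}\label{U}
\D_\ka\U=\dn\dot u-u_y\dn W+u_x\U,\qquad W=\int_0^y\U,\qquad\U_y|_{y=0}=0,\qquad\U|_{\tau=0}=0 .
\end{equation}
Integrating over $(0,y)$ gives $(\D_\ka+\frac12)W=-\dot v$. We use $W$ to remove $\dot v$ from all three equations \eqref{three}. Define
\[
\ze=\dot u-u_yW,\qquad\zet=\dot b-b_yW,\qquad a=\dot A-bW .
\]
Then $\ze$ and $a$ vanish at $y=0$, and
\begin{equation}\label{rel}
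\zet=a_y+b\,\U .
\end{equation}
For a coefficient $f$ and a constant $\alpha$, the product rule gives $(\D_k-\alpha)(fW)=-f\dot v+\Rr(f)$, where
\[
\Rr(f)=W(\p_\tau-M_k-\alpha-\tfrac12)f+vf_yW+u[\dn,f]W-2kf_y\U+(\ka-k)f\U_y .
\]
We apply this with $(f,k,\alpha)$ equal to $(u_y,1,1)$, $(b_y,\ka,1)$ and $(b,\ka,\frac12)$. Write $(R_1,R_2)=(\p_\tau-L)z$. In the three cases, $(\p_\tau-M_k-\alpha-\frac12)f$ equals $\p_yR_1$, $\p_yR_2$ and $R_2$, respectively. Subtracting from \eqref{three}, and rewriting \eqref{U}, we get
\begin{align}
\D_\ka\U&=\dn\ze+S_0,\label{eU}\\
(\D_\ka-\tfrac12)a&=S_1+\textstyle\int_0^yF_2,\label{ea}\\
(\D_1-1)\ze-b\dn\zet&=-b_y\dn a+S_2+F_1,\label{ez}\\
(\D_\ka-1)\zet-b\dn\ze&=-u_y\dn a+S_3+F_2,\label{ezt}
\end{align}
with the remainders
\begin{align*}
S_0&=[\dn,u_y]W+u_x\U,\qquad\qquad S_1=h\dot u-\Rr(b),\\
S_2&=h\dot b_y+b_x\dot b-u_x\dot u+b[\dn,b_y]W-b_y[\dn,b]W-\Rr(u_y),\\
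S_3&=h\dot u_y+u_x\dot b-b_x\dot u+b[\dn,u_y]W-u_y[\dn,b]W-\Rr(b_y).
\end{align*}
Equations \eqref{ez} and \eqref{ezt} hold in the variational sense, with the Dirichlet and the Neumann condition respectively. No boundary terms arise. Indeed, the equations for $u_y$ and $b_y$ are tested only against multiples of $W$, and both $W$ and $b_y$ vanish at $y=0$.

The point of this system is its cyclic structure. Along the loop $\U\to a\to(\ze,\zet)\to\U$, two tangential derivatives are lost in three equations, and the terms with $b\dn$ are skew-symmetric to leading order. This accounts for the exponent $\frac23$. It is important that $W$ diffuses at the same rate $\ka$ as $\dot A$, because then $S_1$ does not contain $\U_y$.

\subsection{The energy estimates}
For the rest of this section, all norms and inner products include the factor $e^{\si_\tau[D_x]^r}$. Differentiating this factor in $\tau$ produces the damping $\rho=\Lambda[D_x]^r$. The weights $\rho^{1/2}$, $(1+\rho)^{1/2}$ and $1+\rho$ are tempered, uniformly in $\Lambda$. Write $Z=(\ze,\zet)$.

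By \eqref{H} and Lemma \ref{Lw}, the coefficients $u,b,v,h,u_x,b_x,u_y,b_y$ are $O(\mu)$ in $L^\infty_y$, with values in the norm $|\cdot|$ of Lemma \ref{Lp}. The same is true in weighted $L^2_y$ for $z,z_y,z_{yy},R_i,\p_yR_i$. In the terms containing $W$, we estimate $W$ in $L^\infty_y$ by \eqref{w2}. In $u_{yy}\U$ and $b_{yy}\U$, we estimate $\U$ in $L^\infty_y$ by \eqref{w1}. Substituting $\dot z=Z+z_yW$ and using \eqref{p1}, we get
\begin{equation}\label{S}
\begin{gathered}
\|S_0\|\lesssim\mu\|\U\|,\qquad\|(1+\rho)^{1/2}S_1\|\lesssim\mu\|(1+\rho)^{1/2}(\U,\ze)\|,\\
\|(S_2,S_3)\|\lesssim\mu\big(\|\U_y\|+\|Z_y\|\big).
\end{gathered}
\end{equation}

Put $\gamma=\lambda^{-1/2}$ and $\theta=\min(\Lambda,1)$. The symbol $\rho=\lambda(\mu[\xi])^r$ satisfies
\begin{equation}\label{sym}
\mu[\xi]\le\gamma\rho(1+\rho)^{1/2},\qquad\mu[\xi]^r\lesssim\gamma\rho,\qquad\mu\lesssim\gamma(\theta\rho)^{1/2},\qquad\mu(1+\rho)^{1/2}\lesssim\gamma\rho .
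\end{equation}
The first inequality follows from $s\le\max(s^r,s^{3r/2})$ with $s=\mu[\xi]$. This is the only place in this section where $r\ge\frac23$ is used. The second follows from $\mu\lesssim\mu^r$. The third follows from $\mu\lesssim\min(\Lambda/\lambda,1)$ and $\Lambda\le\rho$. The fourth follows from the second and the third.

Define the energies and the dissipations
\begin{align*}
E_1&=\mu^2\|\U\|^2,&X_1&=\mu\|\U_y\|+\mu\|(1+\rho)^{1/2}\U\|,\\
E_2&=\|(1+\rho)a\|_*^2,&X_2&=\|(1+\rho)a_y\|+\|(1+\rho)^{3/2}a\|,\\
E_3&=\|\rho^{1/2}Z\|^2,&X_3&=\|(\theta\rho)^{1/2}Z_y\|+\|\rho Z\| .
\end{align*}
Let $X=X_1+X_2+X_3$ and $\mathfrak F=\|(1+\rho)^{1/2}F\|$.

\emph{The estimate of $\U$.} Pair \eqref{eU} with $\mu^2\U$. By \eqref{w1} and \eqref{w3}, diffusion and damping give at least $cX_1^2$. By \eqref{p2}, \eqref{S} and \eqref{sym}, the terms $u\dn\U$, $v\U_y$ and $S_0$ contribute at most
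\[
C\mu^3\big(\|[D_x]^{r/2}\U\|^2+\|\U_y\|\|\U\|\big)\lesssim\gamma X_1^2 .
\]
The first inequality in \eqref{sym} gives $\mu^2|(\dn\ze,\U)|\le\gamma X_3X_1$. Hence
\begin{equation}\label{E1}
E_1'+cX_1^2\le C\gamma X^2 .
\end{equation}

\emph{The estimate of $a$.} Pair \eqref{ea} with $(1+\rho)^2a$ in $(\cdot,\cdot)_*$. By \eqref{w4}, diffusion and damping give at least $cX_2^2$. As before, $u\dn a$ and $va_y$ contribute $O(\gamma X_2^2)$. By \eqref{w2}, \eqref{S} and the last inequality in \eqref{sym}, the right side contributes at most $C(X_1+\gamma X_3+\mathfrak F)X_2$. Hence
\begin{equation}\label{E2}
E_2'+cX_2^2\le C\big(X_1^2+\gamma X^2+\mathfrak F^2\big).
\end{equation}

\emph{The estimate of $\ze$ and $\zet$.} Pair \eqref{ez} with $\rho\ze$ and \eqref{ezt} with $\rho\zet$, and add. By \eqref{w3} and \eqref{w4}, and since $\theta\le\min(\rho,1)$,
\[
-\big((M_1+1)\ze,\rho\ze\big)\ge\tfrac\theta2\big(\|\rho^{1/2}\ze_y\|^2-\|\rho^{1/2}\ze\|^2\big)\ge\tfrac12\|(\theta\rho)^{1/2}\ze_y\|^2-\tfrac12\|\rho\ze\|^2 .
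\]
By \eqref{w3} and \eqref{rel},
\[
-\big((M_\ka+1)\zet,\rho\zet\big)\ge c\|\rho^{1/2}\zet_y\|^2-\|\rho^{1/2}\zet\|^2\ge c\|\rho^{1/2}\zet_y\|^2-C(X_1^2+X_2^2).
\]
Together with the damping $\|\rho Z\|^2$, these terms give at least $cX_3^2-C(X_1^2+X_2^2)$.

By \eqref{p2}, the terms $u\dn Z$ and the pair $b\dn\zet$, $b\dn\ze$ contribute at most $C\mu\|[D_x]^{r/2}\rho^{1/2}Z\|^2\lesssim\gamma X_3^2$. By \eqref{S} and \eqref{sym}, all remaining terms, including $vZ_y$, contribute at most
\[
C\big(\mu\|[D_x]a\|+\mu\|\U_y\|+\mu\|Z_y\|+\|F\|\big)\|\rho Z\|\lesssim(\gamma X_2+X_1+\gamma X_3+\mathfrak F)X_3 .
\]
Hence
\begin{equation}\label{E3}
E_3'+cX_3^2\le C\big(X_1^2+X_2^2+\gamma X^2+\mathfrak F^2\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{Pe}]
The inequalities \eqref{E1}--\eqref{E3} are triangular, apart from the terms with $\gamma$. Let $E=K^2E_1+KE_2+E_3$. Fix first $K$ large, and then $\lambda_0$ large, so that $\gamma$ is small. We obtain
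\[
E'\lesssim\mathfrak F^2\lesssim(1+\Lambda)\|F\|_{\si_\tau,1,0}^2,\qquad E(0)=0 .
\]
Finally, $\dot z=Z+z_yW$ gives $\|\dot z\|^2\lesssim\|Z\|^2+\mu^2\|\U\|^2\lesssim(1+\Lambda^{-1})E$.
\end{proof}

\section{The Gevrey Estimates of the Normal Derivatives}\label{s6}

Since tangential derivatives may now be lost, the normal derivatives follow from the smoothing of the heat semigroup.

\begin{proof}[Proof of Proposition \ref{Ps}]
Let $\nu>0$. By \eqref{Nn} and (S), the problem \eqref{lin} has a solution with $\|\dot z\|_{\si_\tau,2,2}$ bounded. The mean of $\dot b$ stays zero, because the second components of $F$ and $\N_\nu\dot z$ have zero mean. Put
\[
P=\sup_\tau\|F\|_{\si_\tau,6,1},\qquad Q_0=\sup_\tau\|\dot z\|_{\si_\tau,0,0},\qquad Q=\sup_\tau\|\dot z\|_{\si_\tau,-2,2}.
\]
As $\tau_*\le\delta/\Lambda$ and $\Lambda\le1$, Proposition \ref{Pe} gives $Q_0\lesssim P/\Lambda$.

If $\phi$ satisfies either boundary condition, then \eqref{w1} gives
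\[
\|\phi_y\|^2=-(\phi_{yy}+\tfrac y2\phi_y,\phi)\lesssim\|\phi_{yy}\|\|\phi\| .
\]
Applying this at each frequency, we find $\|\dot z\|_{\si_\tau,-1,1}\lesssim Q+Q_0$. Then \eqref{Nn} gives $\|\N_\nu\dot z\|_{\si_\tau,-2,1}\lesssim\mu(Q+Q_0)$. Duhamel's formula on $[\max(\tau-1,0),\tau]$ and Lemma \ref{Lh} now yield
\[
Q\lesssim Q_0+P+\mu(Q+Q_0).
\]
For $\mu\le\mu_0$ small we absorb $\mu Q$. Using the equation, we conclude that
\[
\sup_\tau\Big(\|\dot z\|_{\si_\tau,-2,2}+\|(\p_\tau-L)\dot z\|_{\si_\tau,-2,1}\Big)\lesssim P/\Lambda ,
\]
uniformly in $\nu$. A weak-$*$ limit as $\nu\to0$ solves \eqref{lin} with $\nu=0$ and obeys the same bound. It remains to recover nine tangential derivatives. Since $9/r\le14$, we have $[\xi]^9e^{-(\si-\si')[\xi]^r}\lesssim(\si-\si')^{-14}$, and the proposition follows.
\end{proof}

\end{document}
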